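\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{On the Glivenko--Cantelli property of cone-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed set in $\R^d$ is \emph{cone-convex} if each of its boundary points
can be touched from outside by a cone of fixed angle and height. It is
\emph{cone-convex by complement} if its complement is a union of such cones.
Cholaquidis, Cuevas and Fraiman proved that both families are $P$-uniformity
classes, and hence Glivenko--Cantelli classes, for every absolutely continuous
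distribution $P$. This note gives a short elementary proof, the same for both
families. First, the boundary layer of a set is trapped between homothetic
copies of finitely many star-shaped sets, which bounds its volume. Second, the
theorem is read off from one finite partition into cubes. No limit of sets is
taken. Third, as a by-product, the rate $n^{-1/d}$ for the cone-convex hull by
complement of a sample is obtained assuming only a bounded density with compact
support.
\end{abstract}

\noindent\emph{Key words:} Poincar\'e cone property, Glivenko--Cantelli classes,
uniformity classes, set estimation.

\section{Introduction}

The exterior cone condition of Poincar\'e and Zaremba is a classical sufficient
condition for solving the Dirichlet problem. Cholaquidis, Cuevas and Fraiman
\cite{CCF} brought a uniform version of it into statistics, as a weak
substitute for convexity. Our purpose is to give a simpler proof of their
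Glivenko--Cantelli theorem \cite[Theorem~3]{CCF}, which is contained in
Theorem~\ref{main} below.

\subsection{Uniform laws under shape restrictions: Some history}

Uniform convergence of probability measures over convex sets goes back to Ranga
Rao \cite{Rao}; see also Eddy and Hartigan \cite{EH} and Elker, Pollard and
Stute \cite{EPS}. General criteria were given by Billingsley and Tops{\o}e
\cite{BT} and by Bickel and Millar \cite{BM}. Cuevas, Fraiman and
Pateiro-L\'opez \cite{CFP} applied a compactness criterion from \cite{BT} to
uniformly bounded sets whose reach is bounded below.

The proof in \cite{CCF}, the only one we know for cone-convex sets, follows
the same route. It shows by the Lebesgue density theorem that the boundaries
are null sets. It then shows that Hausdorff convergence of cone-convex sets
forces convergence of their boundaries, and that the class is closed under
such limits. Blaschke's selection theorem, the criterion of \cite{BT} and a
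truncation then give the result for the first family. A further geometric
argument, which changes the angle and the height, reduces the second family to
the first.

\subsection{Cones and cone-convexity: The definitions}

Fix $d\geq1$, $\rho\in(0,\pi]$ and $h>0$. A \emph{cone} will always be a set
\[
\{z\in\R^d:\ \|z-y\|<h,\ \langle \xi,z-y\rangle>\|z-y\|\cos(\rho/2)\},
\]
with vertex $y\in\R^d$ and axis $\xi$, $\|\xi\|=1$. Cones are open and convex,
and have diameter at most $2h$. They are all congruent, so we may fix
$r\in(0,h/2]$ such that each of them contains a ball of radius $2r$; for
instance, $r=(h/4)\sin(\rho/2)$.

\begin{definition}[\cite{CCF}]
A closed set $A\subset\R^d$, bounded or not, is \emph{cone-convex} (cc) if
every point of $\partial A$ is the vertex of a cone disjoint from $A$. It is
\emph{cone-convex by complement} (ccc) if $A^c$ is a union of cones.
\end{definition}

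\subsection{The method and its sources}

All the steps of the earlier proof listed above are replaced here by one volume
estimate (Proposition~\ref{layer}) and a finite partition. The estimate rests
on two facts: $\lambda D+tD=(\lambda+t)D$ for convex $D$ and $\lambda,t>0$, and
volume is multiplied by $\lambda^d$ under a homothety of ratio $\lambda$.

The devices we combine are classical. Grouping cones according to a ball that
they share is how one shows that a bounded domain with the cone property is a
finite union of domains star-shaped with respect to a ball; see Maz'ya
\cite[Section~1.1.9]{Maz}. Comparing a set with a homothetic copy is a standard
way to bound the boundary layer of a convex body. The passage from thin
boundary layers to uniform convergence underlies \cite{Rao} and \cite{BT}. A
related perimeter bound under an interior cone condition was proved, by means
of Lipschitz graphs, by Barles, Cardaliaguet, Ley and Monteillet
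\cite[Section~5.3]{BCLM}. None of these results is used as a lemma below.

\subsection{Notation. The plan of the paper}

We write $B(x,\delta)$ for the open ball, $\mu$ for Lebesgue measure and $|Z|$
for the cardinality of $Z$. Sums and multiples of sets are taken pointwise. We
say that $A$ \emph{cuts} a set if that set meets both $A$ and $A^c$. The
\emph{boundary layer} of $A$ of width $\delta$ is the open set
\[
L_\delta(A)=\{x\in\R^d:\ A\text{ cuts }B(x,\delta)\}.
\]

Section~\ref{geometry} contains the geometry and Section~\ref{GC} the theorem;
together they form the complete proof. Section~\ref{estimation} is an
application to support estimation. Section~\ref{final} has some closing
comments.

\section{Boundary layers of cone-convex sets}\label{geometry}

We need only one consequence of the two definitions. Let $\W$ be the class of
Borel sets $A\subset\R^d$ such that
\begin{equation}\label{W}
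\text{every open ball cut by $A$ meets a cone disjoint from $A$.}
\end{equation}

\begin{proposition}\label{contains}
All cc sets and all ccc sets belong to $\W$.
\end{proposition}

\begin{proof}
Let $A$ cut an open ball. Being connected, the ball contains a point of
$\partial A$. If $A$ is cc, the ball therefore meets the cone attached to that
point. The ball also contains a point of $A^c$, and if $A$ is ccc this point
lies in a cone disjoint from $A$.
\end{proof}

The next estimate is the heart of the proof.

\begin{proposition}\label{layer}
For every bounded Borel set $K$ there is a constant $M=M(K,d,\rho,h)>0$ such
that
\[
\mu\bigl(K\cap L_\delta(A)\bigr)\leq M\delta
\qquad\text{for all }A\in\W\text{ and }\delta>0.
\]
\end{proposition}

\begin{proof}
For $\delta\geq r$ it suffices that $M\geq\mu(K)/r$, so let $\delta=tr$ with
$0<t<1$. Fix a finite set $Z$, independent of $A$ and $\delta$, such that every
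point within $3h$ of $K$ is within $r$ of a point of $Z$. A cone that comes
within $r$ of $K$ contains a ball of radius $2r$ centred within $3h$ of $K$.
Hence it contains $B(z,r)$ for some $z\in Z$. For $z\in Z$ put
\[
U_z=\bigcup\{C-z:\ C\text{ is a cone with }B(z,r)\subset C\subset A^c\}.
\]
This is an open, possibly empty, subset of $B(0,2h)$, and $z+U_z\subset A^c$.
Each set $D=C-z$ in the union is convex and contains $B(0,r)$, so
$\lambda D+B(0,\delta)\subset\lambda D+tD=(\lambda+t)D$. Taking the union,
\begin{equation}\label{grow}
\lambda U_z+B(0,\delta)\subset(\lambda+t)U_z\qquad\text{for all }\lambda>0.
\end{equation}
In particular, $(1-t)U_z\subset U_z\subset(1+t)U_z$.

Let $x\in K\cap L_\delta(A)$. By \eqref{W}, the ball $B(x,\delta)$ meets
$z+U_z$ for some $z\in Z$. So $x-z\in(1+t)U_z$, by \eqref{grow} with
$\lambda=1$. But $x-z\notin(1-t)U_z$, since otherwise \eqref{grow} with
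$\lambda=1-t$ would give $B(x,\delta)\subset z+U_z\subset A^c$. Thus
$K\cap L_\delta(A)$ is covered by the shells
$z+[(1+t)U_z\setminus(1-t)U_z]$, $z\in Z$, and
\[
\mu\bigl(K\cap L_\delta(A)\bigr)
\leq\sum_{z\in Z}\bigl[(1+t)^d-(1-t)^d\bigr]\mu(U_z)
\leq 2^d\,|Z|\,\mu\bigl(B(0,2h)\bigr)\,\frac{\delta}{r}.\qedhere
\]
\end{proof}

\section{The Glivenko--Cantelli property}\label{GC}

\subsection{Uniformity classes: Some background}

Let $P$ be a probability measure on $\R^d$. Probability measures $P_n$ converge
weakly to $P$ if $P_n(E)\to P(E)$ for every Borel set $E$ with
$P(\partial E)=0$. A class $\mathcal A$ of Borel sets is a
\emph{$P$-uniformity class} if
\begin{equation}\label{unif}
\sup_{A\in\mathcal A}|P_n(A)-P(A)|\to0
\end{equation}
for every such sequence. It is a \emph{$P$-Glivenko--Cantelli class} if
\eqref{unif} holds almost surely for the empirical measures $P_n=\pr_n$ of
independent observations $X_1,X_2,\ldots$ with law $P$.

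\subsection{The theorem for cone-convex sets}

Parts (a) and (b) below, for $\rho<\pi$, are Theorem~3 of \cite{CCF}.

\begin{theorem}\label{main}
Let $\rho\in(0,\pi]$ and $h>0$, and let $P$ be a probability measure on $\R^d$
that is absolutely continuous with respect to $\mu$. Then $\W$ is a
$P$-uniformity class and a $P$-Glivenko--Cantelli class. In particular, so are
\begin{enumerate}
\item[\textup{(a)}] the class of all closed cone-convex sets;
\item[\textup{(b)}] the class of all closed sets that are cone-convex by
complement.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\eps>0$, take a cube $K$ with $P(K^c)<\eps$. By
Proposition~\ref{layer} and absolute continuity, there is $\delta>0$ such that
$P(K\cap L_\delta(A))<\eps$ for all $A\in\W$. Partition $K$ into finitely many
cubes of diameter less than $\delta$. Call these cubes, together with $K^c$,
the \emph{cells}.

For $A\in\W$, let $A^-$ be the union of the cells contained in $A$, and $A^+$
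the union of the cells that meet $A$. Then $A^+\setminus A^-$ is the union of
the cells cut by $A$. A small cube cut by $A$ lies in $K\cap L_\delta(A)$, so
$P(A^+\setminus A^-)<2\eps$. Since $A^-\subset A\subset A^+$, any probability
measure $P_n$ satisfies
\[
\sup_{A\in\W}|P_n(A)-P(A)|\leq 2\eps+\sum_{\text{cells }Q}|P_n(Q)-P(Q)|.
\]
The cells have $P$-null boundaries. Hence the finite sum tends to $0$ when
$P_n$ converges weakly to $P$. For $P_n=\pr_n$ it tends to $0$ almost surely,
by the strong law of large numbers. Letting $\eps$ run through
$1,1/2,1/3,\ldots$ proves both claims about $\W$. Parts (a) and (b) follow from
Proposition~\ref{contains}.
\end{proof}

\section{Estimation of the support}\label{estimation}

Let $S$ be the support of $P$ and $\aleph_n=\{X_1,\ldots,X_n\}$. Two estimators
of $S$ are studied in \cite{CCF}. The \emph{cc-hull} is the intersection of all
compact cc sets containing $\aleph_n$. The \emph{ccc-hull} is the complement of
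the union of all cones that miss $\aleph_n$.

Both hulls are closed and contain $\aleph_n$, and both belong to $\W$. Indeed,
the second is ccc. As for the first, \eqref{W} passes to arbitrary
intersections: a ball cut by $\bigcap_iA_i$ is cut by some $A_i$, and a cone
missing $A_i$ misses the intersection. If $S_n$ is either hull, its error in
measure is
\[
d_P(S_n,S):=P(S_n\setminus S)+P(S\setminus S_n)=P(S_n^c).
\]

\subsection{Consistency}

Since $\pr_n(S_n)=1$, we have $d_P(S_n,S)=\pr_n(S_n)-P(S_n)$. By
Theorem~\ref{main}, this tends to $0$ almost surely for every absolutely
continuous $P$. This is the deduction made in \cite[Theorem~4]{CCF}.

\subsection{Convergence rates}

Because Proposition~\ref{layer} is linear in $\delta$, it also gives rates. We
use a union bound over a finite approximating class, as is usual in set
estimation (see Mammen and Tsybakov \cite{MT}). The class is counted with
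dyadic trees, in the manner of Scott and Nowak \cite{SN}. Expectations are
outer expectations where measurability is in doubt.

\begin{theorem}\label{rates}
Suppose that $P$ has compact support $S$ and a bounded density.
\begin{enumerate}
\item[\textup{(a)}] If $d\geq2$ and $S_n$ is either hull, then
$d_P(S_n,S)=O(n^{-1/d})$ almost surely, and
$\mathbb E\,d_P(S_n,S)=O(n^{-1/d})$.
\item[\textup{(b)}] If $d=1$ and $S_n$ is the ccc-hull, then
$\mathbb E\,d_P(S_n,S)=O(n^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The constants $c_i$ will depend only on $d$, $\rho$, $h$ and $P$. Take a
half-open cube $K\supset S$. Repeated bisection divides it into $2^{jd}$
half-open cubes of generation $j$, for $j=0,1,\ldots$. Each $A\in\W$ labels
these cubes as \emph{inside} $A$, \emph{outside} $A$, or \emph{cut} by $A$.
Apply Proposition~\ref{layer} with $\delta$ equal to twice their diameter. It
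shows that the cut cubes of generation $j$ have total probability at most
$c_12^{-j}$, and that there are at most $c_22^{j(d-1)}$ of them.

Let $N_j$ be the number of labellings of generation $j$ that occur as $A$
ranges over $\W$. The $2^d$ children of an uncut cube inherit its label, so
\[
N_0\leq3,\qquad \log N_{j+1}\leq\log N_j+2^dc_22^{j(d-1)}\log3.
\]
As $d\geq2$, summing gives $\log N_k\leq c_32^{k(d-1)}$. Choose $k$ with
$2^k\leq n^{1/d}<2^{k+1}$, so that $\log N_k\leq c_3n^{1-1/d}$.

Let $O(A)$ be the union of the outside cubes of generation $k$. There are at
most $N_k$ such sets, and one of them is $O(\R^d)=\varnothing$. Let $T_n$ be
the largest $P$-measure of one that contains no sample point. A fixed set of
measure greater than $v$ misses $\aleph_n$ with probability at most $e^{-nv}$.
Hence
\begin{equation}\label{tail}
\pr\bigl(T_n>c_3n^{-1/d}+u\bigr)\leq N_k\exp\bigl(-c_3n^{1-1/d}-nu\bigr)
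\leq e^{-nu},\qquad u>0.
\end{equation}
Now $K\setminus S_n$ is covered by the cubes of generation $k$ cut by $S_n$
together with $O(S_n)$, which contains no sample point. Therefore
\[
d_P(S_n,S)\leq T_n+2c_1n^{-1/d}.
\]
Integrating \eqref{tail} in $u$ gives the bound in mean. Taking
$u=2n^{-1}\log n$ and applying the Borel--Cantelli lemma gives the almost sure
bound.

(b) The cones are now the open intervals of length $h$. Fix a finite set $Z$
that meets every cone meeting $S$. Almost surely $Z\cap\aleph_n=\varnothing$;
let $I_z$ be the component of $\R\setminus\aleph_n$ containing $z\in Z$. Then
$S\setminus S_n\subset\bigcup_{z\in Z}I_z$. The point $X_{n+1}$ falls in $I_z$
only if, among $X_1,\ldots,X_{n+1}$, it is the nearest to $z$ on its own side.
By symmetry, $\mathbb E\,P(I_z)\leq2/(n+1)$. Hence
$\mathbb E\,d_P(S_n,S)\leq2|Z|/(n+1)$.
\end{proof}

\begin{remark}
Theorem~\ref{rates} contains Theorem~7 of \cite{CCF}, which gives the rate in
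mean for the ccc-hull. That theorem assumes in addition that $S$ is ccc, that
the density is bounded away from zero on $S$, and that the inner volume
function of $S$ has a bounded derivative near $0$. The rate in mean for the
cc-hull was left aside there. Theorem~6 of \cite{CCF} gives the slower almost
sure rate $(\log n/n)^{1/d}$. Its hypotheses do not require a bounded density,
so it is not a special case of Theorem~\ref{rates}.
\end{remark}

\section{Final remarks}\label{final}

\emph{Other shapes.} Proposition~\ref{layer} uses only that the cones are open
and convex, have diameter at most $2h$, and contain a ball of radius $2r$.
Theorem~\ref{main} therefore holds, with the same proof, when the cones in
\eqref{W} are replaced by all sets with these properties. The shape touching
the boundary may then vary from point to point.

\emph{The constants.} The order $\delta$ in Proposition~\ref{layer} cannot be
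improved, as a half-space shows. We have made no attempt to optimize $M$. Its
best dependence on $\rho$ would be of interest when the angle is allowed to
shrink with the sample size.

\end{document}
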